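# Almost-Linear Testers for Cographs, Bounded Modular-Width and Blow-Up Collections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that being a cograph (having no induced path on four vertices) can be $\epsilon$-tested in the dense-graph model with $\epsilon^{-1-o(1)}$ adaptive queries and one-sided error. The exponent is optimal, and improves on the $O(\epsilon^{-16})$ bound of Alon and Fox. The same bound holds for every property that restricts the prime graphs of the modular decomposition to a finite list, such as having modular-width at most $w$.

Along the way, we test whether a graph is a blow-up collection of any fixed graph $H$ with $\widetilde O(\epsilon^{-1})$ queries and no promise on the degrees. Goldreich and Ron conjectured this bound for cycles, and Hurwitz asked for it in general.

## 1 Introduction

This paper determines, up to a subpolynomial factor, the query complexity of an infinite family of classical properties in the dense-graph model [9]. The input is a graph $G=([N],E)$, and a query to a pair $(u,v)$ returns a bit $g(u,v)$ indicating whether the pair is an edge. We call $G$ *$\epsilon$-far* from a property $\Pi$ if turning it into a member of $\Pi$ takes at least $\epsilon N^2$ edge insertions and deletions.

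An *$\epsilon$-tester* accepts members of $\Pi$ and rejects $\epsilon$-far graphs, each with probability at least $2/3$. It has *one-sided error* if it never rejects a member of $\Pi$. It is *non-adaptive* if its queries do not depend on earlier answers.

### 1.1 Testers of Almost-Linear Complexity

Apart from degenerate cases, testing takes $\Omega(\epsilon^{-1})$ queries. Goldreich and Ron [10] began the study of the properties that come close to this bound, and characterizing them is one of Goldreich's open problems [8]. Known examples include disjoint unions of cliques or of bicliques [10], and blow-ups of a fixed graph [2]. In each of these, a graph is assembled from single vertices in a bounded number of stages.

The basic example with an unbounded number of stages is the class of *cographs*, which are generated from a single vertex by disjoint unions and complementation. Equivalently, they are the graphs with no induced $P_4$. Alon and Fox [1] tested them with $O(\epsilon^{-16})$ queries, the best explicit bound that we know of.

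More generally, every graph is assembled by substitution from cliques, edgeless graphs and *prime* graphs (see section 2). For a finite family $\mathcal P$, let $\mathcal{MD}(\mathcal P)$ consist of the graphs whose prime induced subgraphs all belong to $\mathcal P$. Then $\mathcal{MD}(\emptyset)$ is the class of cographs. Taking all prime graphs on at most $w$ vertices gives the graphs of *modular-width* at most $w$. A criterion of Gishboliner and Shapira [6] yields polynomial testers for these properties, with large exponents. We show that the true exponent is always $1$.

**Theorem 1 (Main Theorem).** *For every finite family $\mathcal P$, the property $\mathcal{MD}(\mathcal P)$ has an adaptive $\epsilon$-tester with one-sided error and query complexity*
$$\epsilon^{-1}\cdot 2^{O\left(\sqrt{\log(1/\epsilon)\log\log(1/\epsilon)}\right)}.$$

The tester only inspects uniformly sampled vertices, and the same bound applies to their number. So if $G$ is $\epsilon$-far from being a cograph, then $\epsilon^{-1-o(1)}$ random vertices are likely to contain an induced $P_4$. In particular, $G$ has at least $\epsilon^{4+o(1)}N^4$ induced copies of $P_4$, where [1] gives $(\epsilon/100)^{16}N^4$.

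### 1.2 Blow-Up Collections and the Role of Adaptivity

Let $\mathcal{BUC}(H)$ be the class of disjoint unions of blow-ups of $H$. Goldreich and Ron [10] proved that the $t$-cycle case needs $\Omega(\epsilon^{-2+2/t})$ non-adaptive queries, and conjectured that $\widetilde O(\epsilon^{-1})$ adaptive queries suffice. Hurwitz [13] obtained this upper bound, with two-sided error, for the combined property of lying in $\mathcal{BUC}(H)$ and having maximum degree $O(\epsilon N)$. He asked for the bound on general graphs, and for one-sided error. Our proof of Theorem 1 supplies both.

**Theorem 2 (Blow-Up Collections).** *For every graph $H$, the property $\mathcal{BUC}(H)$ has an adaptive $\epsilon$-tester with one-sided error and query complexity $\widetilde O(\epsilon^{-1})$.*

Both theorems have the optimal exponent, and both need adaptivity. This follows from the construction of [10], whose short analysis we include in appendix D.

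**Proposition 3.** *Let $t\ge4$, and let $\Pi$ be a hereditary property that contains the edgeless graphs but not the cycle $C_{2t}$. Every $\epsilon$-tester for $\Pi$ makes $\Omega(\epsilon^{-1})$ queries. If $\mathcal{BUC}(C_t)\subseteq\Pi$, then every non-adaptive $\epsilon$-tester makes $\Omega(\epsilon^{-2+2/t})$ queries.*

Thus cographs need $\Omega(\epsilon^{-3/2})$ non-adaptive queries, and modular-width at most $w$ needs $\Omega(\epsilon^{-2+2/w})$ for $w\ge4$. The gap between adaptive and non-adaptive testers is never more than quadratic [11]. Goldreich and Wigderson [12] showed that this is essentially tight for specially constructed properties whose complexity grows with $N$. Here the gap approaches quadratic for standard hereditary properties whose complexity depends only on $\epsilon$.

### 1.3 Organization of the Paper

Section 2 fixes notation, and section 3 gives two subroutines. Section 4 shows how to find, in a graph that is far from the property, a piece that is itself far. This proves Theorem 2. Section 5 cuts an arbitrary graph into pieces that are small, sparse, or have a sparse complement. Section 6 alternates these two steps to prove Theorem 1. The longer proofs are in the appendices.

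Several ingredients are adapted from earlier work. Splitting along approximate cuts is the approach of [1], and the directed graph of section 5 comes from the modular decomposition algorithm of [4]. Our sampling of violated constraints follows Clarkson [3], and our refinement procedure is in the spirit of [2]. The core in section 4 is related to trimming in expander decompositions [14]. The division of effort among scales is Levin's work investment strategy (see [7]).

## 2 Notation and Basics

Let $V=[N]$. We write $\mu(X)=|X|/N$ for a set of vertices and $\mu(X)=|X|/N^2$ for a set of ordered pairs. Let $\Gamma(v)=\{z:g(v,z)=1\}$, $\deg(v)=\mu(\Gamma(v))$ and $\deg_Y(v)=\mu(\Gamma(v)\cap Y)$. For disjoint sets $X$ and $X'$, let $e(X,X')$ be the number of edges between them, divided by $N^2$.

A *sample* is an independent uniform vertex, so samples may repeat. The graph *spanned* by a list of vertices has one node per entry, with adjacency given by $g$. Repeated entries are therefore twins. The input has $g(v,v)=0$, but we allow $g(v,v)=1$ in auxiliary graphs. A *population* is a subset of $V$ whose membership test queries a vertex against a list of earlier samples, called *pivots*.

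**Definition 4 (Modules).** A *module* is a set $M$ of vertices such that every vertex outside $M$ is adjacent to all of $M$ or to none of it. A graph is *prime* if it has at least four vertices and its only nonempty modules are the singletons and the whole vertex set. A graph has *modular-width at most $w$* if it has no prime induced subgraph on more than $w$ vertices.

Paths on at least four vertices are prime. Complementing a graph, or adding twins, does not change its modular-width. We use the following consequence of Gallai's decomposition theorem [5].

**Lemma 5 ([5]).** *Let $w\ge 2$. Every graph with at least two vertices and modular-width at most $w$ can be partitioned into at least $2$ and at most $w$ nonempty modules.*

*Substituting* a graph for a vertex replaces that vertex by a module inducing the graph. The class $\mathcal{MD}(\mathcal P)$ is closed under substitution, because a prime subgraph either lies inside a module or meets it in at most one vertex. It also contains all cographs.

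**Definition 6 (Blow-Up Collection).** A *blow-up* of $H$ is obtained by substituting a possibly empty edgeless graph for each vertex of $H$. The class $\mathcal{BUC}(H)$ consists of all disjoint unions of blow-ups of $H$.

A prime graph is connected and has no twins, so graphs in $\mathcal{BUC}(H)$ have modular-width at most $|H|$. From now on $\Pi$ is $\mathcal{MD}(\mathcal P)$ or $\mathcal{BUC}(H)$, and $w\ge3$ is a bound on the modular-width of its members.

**Definition 7 (Distance).** For $A\subseteq V$, let $D(A)$ be the least number of pairs that must be changed to put $G|_A$ in $\Pi$, divided by $N^2$.

Since $\Pi$ is hereditary, $D$ is monotone. Since $\Pi$ is closed under disjoint unions, for $Z\subseteq Y$ we have
$$D(Y)\le D(Z)+D(Y\setminus Z)+e(Z,Y\setminus Z).\tag{1}$$

Let $\epsilon_0$ be the proximity parameter given to the tester. We may assume that it is below any fixed constant. Recursive calls use other values $\epsilon$. Put $\lambda=\log_2(1/\epsilon_0)$.

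Constants may depend on $\Pi$, and $\widetilde O$ hides powers of $\lambda$. All parameters are at least $\epsilon_0^{O(1)}$. "With high probability" means with probability at least $1-\epsilon_0^{C}$, where $C$ can be made as large as desired by adjusting constants. A procedure that exceeds its stated number of samples or repetitions is stopped without rejecting.

## 3 Closing and Refining a Population

The first subroutine enlarges a population until few arcs of a directed graph leave it. Let $\to$ be a relation that can be evaluated with $O(1)$ queries, and let $\omega$ be a weight on its arcs with total at most $1$. A *trial from $Q$* is an experiment that returns each arc $(v,z)$ with $v\in Q$ with probability $\omega(v,z)$, and otherwise returns nothing.

**Algorithm 8.** $\mathrm{Close}(\to,S,\omega,\theta)$

1. Let $P=Q=S$ and $m=8w$.
2. For phases $j=1,\dots,w+1$:
   - (a) Let $P'=P$, and repeat the following $O(\lambda)$ times.
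     - Run $O(\lambda/\theta)$ trials from $Q$. Call a returned arc a *leak* if its head is outside $P$. If there are fewer than $m$ leaks, go to (b).
     - Let $(v_1,z_1),\dots,(v_m,z_m)$ be the first $m$ leaks. Call $z_i$ *private* if $v_k\not\to z_i$ for all $k\ne i$. If $j=w+1$, or more than $w$ of the $z_i$ are private, **Reject**.
     - Make $v_1,\dots,v_m$ pivots, and add their out-neighbors to $P$.
   - (b) Let $Q=P\setminus P'$.
3. Return $P$.

Let $Q_j$ be the value of $Q$ in phase $j$. These sets are disjoint. Each vertex of $Q_{j+1}$ receives an arc from a pivot of phase $j$, and none from pivots of earlier phases. Hence every vertex of $P$ is the end of a *chain*: a directed path that starts in $S$ and whose other vertices are all pivots.

**Lemma 9.** *Algorithm 8 uses $\widetilde O(1/\theta)$ trials and $O(\lambda)$ pivots. With high probability, it either rejects or returns a set $P\supseteq S$ whose outgoing arcs have total weight at most $(w+1)\theta$. Whenever it rejects, it has found one of the following:*

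- *a **path** $u_1\to\dots\to u_{w+1}$ with $u_j\in Q_j$, such that $u_i\not\to u_j$ whenever $j\ge i+2$;*
- *a **fan** $v_1,\dots,v_{w+1}\in P$, $z_1,\dots,z_{w+1}\notin P$, such that $v_k\to z_i$ if and only if $k=i$.*

The proof is given in appendix A.1. In our applications, neither configuration can occur in a graph of modular-width at most $w$.

The second subroutine maintains a partition of a population $C$ into parts $C_i$. In *full mode* it compares all pairs of parts $(C_i,C_j)$, including $i=j$. In *cross mode* it compares only those with $i\ne j$.

**Algorithm 10.** $\mathrm{Refine}(C,b,n)$, starting from a partition with at most two parts

1. Draw $n$ samples, keep those in $C$, and group them into consecutive pairs. From each part that meets one of these pairs, choose such a vertex as its *representative* $r_i$.
2. Query the sampled pairs and all pairs $(r_i,r_j)$.
3. Suppose that two queried pairs $(v,z)$ and $(v',z')$ in the same compared set $C_i\times C_j$ have different answers. Then $z'$ distinguishes $v$ from $v'$, or $v$ distinguishes $z$ from $z'$. Split $C_i$ by adjacency to $z'$ in the first case, and $C_j$ by adjacency to $v$ in the second. If this is the $b$-th split, **Reject**. Otherwise go to step 1.
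4. Return the parts and their representatives.

Call a pair in $C_i\times C_j$ *wrong* if one of the two parts has no representative, or if the parts are compared and the pair's value differs from $g(r_i,r_j)$.

**Lemma 11.** *Let $b$ be a constant. If Algorithm 10 rejects, it has produced more than $b$ nonempty parts. With high probability, it either rejects or the wrong pairs have measure $O(\lambda\mu(C)/n)$.*

The proof is given in appendix A.2.

## 4 Adaptively Testing $\mathcal{BUC}(H)$ Without a Promise

The natural tester explores the component of a random vertex. Without a degree bound, a component may be held together by a few vertices of high degree that are expensive to find. Moreover, the effort worth spending varies from one component to another.

We avoid constructing a global partition into components. Instead we identify, in the analysis only, a *core* in which every set with a small boundary is far from $\Pi$.

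**Lemma 12.** *Suppose that $Y_0\subseteq V$ satisfies $D(Y_0)-e(Y_0,V\setminus Y_0)\ge\epsilon$. Then there are a power of two $\varphi\in[\epsilon/4,1]$ and a set $Y\subseteq Y_0$ with $\mu(Y)=\Omega(\epsilon/(\lambda\varphi))$, such that every $Z\subseteq Y$ satisfies*
$$D(Z)+2e(Z,Y\setminus Z)\ \ge\ \varphi\,\mu(Z)+e(Z,V\setminus Y).\tag{2}$$

The proof is given in appendix B.1. Taking $Z=\{v\}$ gives $2\deg_Y(v)\ge\varphi+\deg_{V\setminus Y}(v)$. Therefore
$$\deg_Y(v)\ge\varphi/2\quad\text{and}\quad\deg_Y(v)\ge\deg(v)/3\qquad\text{for all }v\in Y.\tag{3}$$

A random vertex lies in the core with probability about $\epsilon/\varphi$, so we can afford about $1/\varphi$ samples per attempt. We explore in order of increasing degree, which prevents the explored set from becoming much larger than its part inside the core.

For $s=1/n$, a *trial at scale $s$* from $Q$ draws a sample $v$. If $v\in Q$, it draws $n$ more samples. If exactly one of these, $z$, is adjacent to $v$, it returns $(v,z)$. The resulting weight of an edge is
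$$\omega_s(v,z)=\frac{n\,(1-\deg(v))^{n-1}}{N^2}.$$
This weight is nearly uniform on tails of degree at most $s$, and negligible on tails of much larger degree.

**Algorithm 13.** $\mathrm{Grow}(\varphi,\sigma)$

1. Call a power of two $s\le1$ a *scale* if $\varphi/2\le s<2\sigma$. Choose scales $s_0\le s_1$ uniformly at random.
2. Draw a sample $x$, make it a pivot, and let $P=\Gamma(x)$.
3. For $s=s_0,2s_0,\dots,s_1$, replace $P$ by $\mathrm{Close}(\text{adjacency},P,\omega_s,\theta)$, where $\theta=\Theta(\varphi/\lambda)$.
4. Return $P$.

**Lemma 14.** *Algorithm 13 uses $\widetilde O(1/\varphi)$ samples and $O(\lambda^2)$ pivots, and there is a $K_1=\lambda^{O(1)}$ for which the following holds.*

1. *Any returned set lies in one connected component of $G$. If $G$ has modular-width at most $w$, the algorithm never rejects.*
2. *Let $Y_0$ and $\varphi$ be as in Lemma 12, and suppose that every vertex of $Y_0$ has degree at most $\sigma$. With probability at least $\epsilon/(K_1\varphi)$, the algorithm rejects or returns a nonempty set $P$ with*
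$$\mu(P)\le K_1\sigma\qquad\text{and}\qquad D(P)\ge\varphi\,\mu(P)/K_1 .$$

The proof is given in appendix B.2.

*Proof (Theorem 2).* For every power of two $\varphi\in[\epsilon/4,1]$, repeat the following $O(K_1\varphi/\epsilon)$ times. Obtain $P$ from $\mathrm{Grow}(\varphi,1)$. Run $\mathrm{Refine}(P,|H|,n)$ in full mode from the one-part partition, with $n=O(K_1\lambda/\varphi)$. Reject if either subroutine rejects, or if the representatives do not induce a blow-up of $H$. The total number of queries is $\widetilde O(\epsilon^{-1})$.

Suppose that $G\in\mathcal{BUC}(H)$. By Lemma 14, $\mathrm{Grow}$ does not reject and $G|_P$ is a blow-up of $H$. Twins are never separated by $\mathrm{Refine}$, so it creates at most $|H|$ parts. Hence the tester accepts.

Suppose that $D(V)\ge\epsilon$. Apply Lemma 14 with $Y_0=V$. With probability at least $9/10$, some repetition rejects in $\mathrm{Grow}$ or obtains a nonempty $P$ with $D(P)\ge\varphi\mu(P)/K_1$. If that repetition does not reject, then changing only wrong pairs turns $G|_P$ into a blow-up of $H$. By Lemma 11, with high probability this would give $D(P)=O(\lambda\mu(P)/n)<\varphi\mu(P)/K_1$, a contradiction. ∎

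## 5 Reducing to the Sparse Case

For the rest of the paper, $\Pi=\mathcal{MD}(\mathcal P)$. We would like to apply Lemma 14 recursively. Each application loses a polylogarithmic factor, so each must shrink the graph by a much larger factor. This requires small degrees. We obtain them by cutting along approximate modules, which incurs only an additive error.

### 5.1 Pinned Cells

When a module is cut out of a graph, a vertex must stay behind to represent it. A *pinned cell* $(A,p)$ is a population $A$ together with a pivot $p$, regarded as an additional node. Let $D_p(A)$ be the least number of pairs *inside $A$* that must be changed to put the graph spanned by $A$ and $p$ in $\Pi$, divided by $N^2$. This is well defined, since we can always produce a cograph.

A *free cell* is a population with no such pivot. The *distance* of a cell is $D_p(A)$ if it is pinned, and $D(A)$ if it is free.

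The *label* of $v$ is $\ell(v)=g(p,v)$. We have $D(A)\le D_p(A)$, with equality if all vertices of $A$ have the same label. On $A$, define
$$v\to z\iff g(v,z)\ne\ell(z).$$
In words, $z$ distinguishes $v$ from $p$. Two vertices with different labels are joined by exactly one arc.

For $X\subseteq A$, we may repair $X\cup\{p\}$ and substitute the result for $p$ in a repair of $(A\setminus X)\cup\{p\}$. This gives
$$D_p(A)\le D_p(X)+D_p(A\setminus X)+\mu(\text{arcs from $X$ to $A\setminus X$}).\tag{4}$$

**Lemma 15.** *Suppose that $A$ and $p$ span a graph of modular-width at most $w$. Then $A$ can be partitioned into linearly ordered levels, and each level into fewer than $w$ blocks, such that:*

1. *Each block has a single label. A vertex outside a block has arcs to all of it or to none of it, and receives arcs from all of it or from none of it.*
2. *If $z$ lies in a lower level than $v$, then $z\not\to v$, and $v\to z$ if and only if $\ell(v)\ne\ell(z)$.*

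*Proof.* Apply Lemma 5. The parts not containing $p$ are the blocks of the highest level. Recurse in the part containing $p$. Every block is a module avoiding $p$, which gives the first claim. If $z$ is lower than $v$, then some module contains $z$ and $p$ but not $v$. Thus $g(z,v)=\ell(v)$, which gives the second. ∎

### 5.2 Splitting One Cell

The next algorithm resembles one step of quicksort on the levels. For $a\in A$, let
$$\mathrm{Below}(a)=\{z\in A:\ell(z)\ne\ell(a),\ a\to z\},\qquad \mathrm{Above}(a)=\{z\in A:\ell(z)\ne\ell(a),\ z\to a\}.$$
In calls to $\mathrm{Close}$, every arc inside $A$ has weight $1/N^2$, so a trial consists of two samples. Let $c=1/(6(2w+1)^2)$.

**Algorithm 16.** $\mathrm{Split}(A,p,\theta)$

1. Draw $x_1,\dots,x_{2w+1}$ uniformly from $A$. Independently for each $x=x_i$:
   - (a) Let $F$ be the result of $\mathrm{Close}$ for $\to$, started from $\mathrm{Below}(x)$. Let $B$ be the result of $\mathrm{Close}$ for the reversed relation, started from $\mathrm{Above}(x)$. Both use threshold $\theta$.
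   - (b) If $x\in F\setminus B$, let $a\in\mathrm{Below}(x)$ be the start of a chain ending at $x$, and recompute $B$ from $\mathrm{Above}(x)\cup\mathrm{Above}(a)$. If $x\in B\setminus F$, recompute $F$ symmetrically.
   - (c) Let $I=F\setminus B$, $C=F\cap B$, $M=A\setminus(F\cup B)$ and $J=B\setminus F$. Estimate $\mu(I)/\mu(A)$ and $\mu(J)/\mu(A)$ to within $c$.
2. If for some $i$ both estimates are at most $1-2c$, keep that partition and go to step 4.
3. For each $i$, let $T_i$ be the first of $I,J$ whose estimate exceeds $1-2c$. If $x_k\in T_i$ for all $k\ne i$, **Reject**. Otherwise start again, at most $O(\lambda)$ times.
4. Run $\mathrm{Refine}(C,w,\lceil\lambda/\theta\rceil)$ in cross mode, starting from the partition by label. If $p$ and the representatives span a graph outside $\Pi$, **Reject**.
5. Return the pinned cells $(I,p)$ and $(J,p)$. Return $M$ and the parts of $C$ as free cells.

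**Lemma 17.** *Algorithm 16 never rejects if $A$ and $p$ span a graph in $\Pi$. On any input with $\mu(A)\ge\theta$, it uses $\widetilde O(1/\theta)$ samples, and with high probability it rejects or returns cells such that:*

1. *each free cell has a single label;*
2. *each pinned cell has measure at most $(1-c)\mu(A)$;*
3. *the distances of the cells sum to at least $D_p(A)-O(\theta)$.*

*The returned cells are defined inside $A$ by $O(\lambda)$ pivots.*

The proof is given in appendix C.1.

### 5.3 Splitting Repeatedly

Fix
$$\beta=2^{-\sqrt{\lambda\log_2\lambda}}.$$
We now split until every cell is small or has survived many random pivots. In the latter case, most of its vertices have nearly the same neighbors within the cell. This forces the cell to be nearly empty or nearly complete.

**Algorithm 18.** $\mathrm{Decompose}(\epsilon)$, on a free or pinned cell with vertex set $V$

1. Let $R=\Theta(\lambda/\beta)$ and $\theta=\Theta(\epsilon\beta^2/\lambda)$.
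2. Whenever a cell is created, estimate its measure to within $\beta/2$. Call the cell *small* if the estimate is below $3\beta/2$, and *big* otherwise. The initial cell is big.
3. For $R$ rounds, replace every big cell by the result of $\mathrm{Split}$. A free cell is first pinned with a uniformly random vertex of that cell.
4. For $O(\lambda)$ further rounds, split only the big pinned cells.

**Lemma 19.** *Algorithm 18 never rejects an input in $\Pi$. It uses $\widetilde O(1/(\epsilon\beta^4))$ samples, and the cell of a vertex can be found with $\widetilde O(1/\beta)$ queries. With high probability, it rejects or its final cells satisfy the following.*

1. *Their distances sum to at least the distance of the input minus $\epsilon/2$.*
2. *Every small cell has measure at most $2\beta$, and every big cell is free.*
3. *The big cells $A$ have subsets $X_A$, with $\sum_A\mu(X_A)\le\epsilon_0^2$, such that each $A$ is of one of two types:*
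   - ***sparse:*** *$\mu(A\cap\Gamma(v))\le4\beta$ for all $v\in A\setminus X_A$;*
   - ***co-sparse:*** *$\mu(A\setminus\Gamma(v))\le4\beta$ for all $v\in A\setminus X_A$.*

The proof is given in appendix C.2.

## 6 Adaptively Testing $\mathcal{MD}(\mathcal P)$

Given the output of Algorithm 18, define two graphs on $V$. In $G^+$, a pair inside a big cell keeps its value $g(u,v)$. In $G^-$, such a pair gets the value $1-g(u,v)$. All other pairs are non-edges in both.

If $G\in\Pi$, then both graphs have modular-width at most $w$. In $G^-$ we measure distance to the class of complements of members of $\Pi$, which is again of the form $\mathcal{MD}(\cdot)$. A subset of a big cell therefore has the same distance in $G$, $G^+$ and $G^-$.

Let $K=4K_1$. The tester below draws at most $s(\epsilon)$ samples, where $s$ is determined in the proof.

**Algorithm 20.** $\mathrm{Test}(\epsilon)$, on a free or pinned cell with vertex set $V$

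1. If $\epsilon>1/2$, **Accept**. Otherwise run $\mathrm{Decompose}(\epsilon)$.
2. For every power of two $\varphi\in[\epsilon/32,1]$, repeat $\widetilde O(\varphi/\epsilon)$ times:
   - (a) Form up to three *candidates*: the cell of a random vertex, if that cell is small, and the free cells returned by $\mathrm{Grow}(\varphi,4\beta)$ on $G^+$ and on $G^-$.
   - (b) For each candidate $P$ and each power of two $a\in[\varphi/(2K),K\beta]$, run $\mathrm{Test}(\epsilon')$ on $G|_P$, retaining its pin if it has one, with $\epsilon'=\varphi/(2Ka)$. Simulate samples from $P$ by discarding samples outside $P$. Stop the call after $6s(\epsilon')/a$ samples from $V$.
3. **Reject** if any call has rejected. Otherwise **Accept**.

*Proof (Theorem 1).* We run $\mathrm{Test}(\epsilon_0)$ on the free cell $V$. By Lemmas 14 and 19, and because $\Pi$ is hereditary and closed under adding twins, a graph in $\Pi$ is never rejected.

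Every recursive call has
$$\epsilon'\ge\frac{\epsilon}{64K^2\beta}\ge\frac{\epsilon}{\sqrt\beta}.$$
So the recursion has depth $O(\sqrt{\lambda/\log\lambda})$.

*Soundness.* We show by induction on the remaining depth that an input of distance at least $\epsilon$ is rejected with probability at least $2/3$. For $\epsilon>1/2$ there is no such input. Otherwise, condition on the conclusions of Lemma 19. The small cells, the sparse cells, or the co-sparse cells have total distance at least $\epsilon/6$.

Call a candidate *good* if $0<\mu(P)\le K\beta$ and its distance is at least $\varphi\mu(P)/K$. We claim that for some $\varphi$, step 2(a) rejects or produces a good candidate with probability at least $\epsilon/(\varphi\lambda^{O(1)})$.

First consider the small cells. For a random vertex, let $\rho\in[0,1]$ be the distance of its cell divided by the measure of that cell, or $0$ if the cell is big. Then $\mathbb E[\rho]\ge\epsilon/6$. Values below $\epsilon/12$ contribute at most half of this bound. Hence some power of two $\varphi\ge\epsilon/24$ has $\Pr[\rho\ge\varphi]=\Omega(\epsilon/(\lambda\varphi))$.

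Next consider the sparse cells, and let $Y_0$ be the union of their subsets $A\setminus X_A$. Removing $X_A$ lowers the distance of $A$ by at most $\mu(X_A)$. So in $G^+$,
$$D(Y_0)-e(Y_0,V\setminus Y_0)\ge\epsilon/6-2\epsilon_0^2\ge\epsilon/8 .$$
All vertices of $Y_0$ have degree at most $4\beta$ in $G^+$. Lemma 14 now gives the claim, since the returned set lies inside one big cell. The co-sparse case is identical, using $G^-$.

Thus, with probability at least $9/10$, some repetition rejects or produces a good candidate $P$. Its distance is at most $\mu(P)^2$, so $\mu(P)\ge\varphi/K$. One of the values of $a$ therefore satisfies $a\le\mu(P)<2a$.

As an input in its own right, $P$ has distance at least $\varphi/(K\mu(P))\ge\epsilon'$. The recursive call rejects with probability at least $2/3$, and by Markov's inequality it is stopped early with probability at most $1/6$. So a good candidate leads to rejection with probability at least $1/2$. Taking enough repetitions in step 2 makes the overall rejection probability at least $2/3$.

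*Complexity.* Let $s(\epsilon)=f_j/\epsilon$ when at most $j$ levels of recursion remain, with $f_0=0$. A call in step 2(b) costs at most
$$\frac{6f_{j-1}}{a\epsilon'}=\frac{12Kf_{j-1}}{\varphi}$$
samples, and $\mathrm{Grow}$ costs $\widetilde O(1/\varphi)$. Summing over all repetitions and adding the cost of $\mathrm{Decompose}$, we may take
$$f_j=\lambda^{O(1)}\left(\beta^{-4}+f_{j-1}\right).$$
Hence
$$\epsilon_0\, s(\epsilon_0)\le\beta^{-4}\lambda^{O(\sqrt{\lambda/\log\lambda})}=2^{O(\sqrt{\lambda\log\lambda})}.$$

Every sample at any level is also a sample at the top level. Each level spends $\widetilde O(1/\beta)$ queries per sample, to locate its cell and to compare it with the current pivots. These costs add over the levels, so the number of queries is $\widetilde O(s(\epsilon_0)/\beta)$, as required. ∎

## 7 Conclusions

Cographs, and all properties that allow only finitely many prime graphs in the modular decomposition, have query complexity $\epsilon^{-1-o(1)}$. Blow-up collections have query complexity $\widetilde\Theta(\epsilon^{-1})$. In both cases the error is one-sided.

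The subpolynomial factor in Theorem 1 arises from applying Lemma 14 at many levels of the recursion. We do not know whether it can be made polylogarithmic.

Our proof uses closure under substitution. It would be interesting to extend it to every hereditary property of bounded modular-width, or to natural classes of bounded clique-width. Finally, Goldreich and Ron also conjectured a matching non-adaptive upper bound for $\mathcal{BUC}(C_t)$, which we have not addressed.

# Appendix

## A Formal Proofs for Section 3

### A.1 Proof of Lemma 9

The bounds on trials and pivots are immediate. A rejection in phase $w+1$ exhibits a vertex of $Q_{w+1}$, and a chain ending there is the required path. Any other rejection exhibits $w+1$ private heads, which together with their tails form a fan.

Fix a round of some phase, and let $\eta$ be the weight of the arcs from $Q$ to $V\setminus P$. If $\eta>\theta$, then with high probability the round finds $m$ leaks. Given that it does, the first $m$ are independent draws from these arcs, in proportion to their weight.

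Let $\eta'$ be the weight that remains after the out-neighbors of $v_1,\dots,v_m$ are added. The first $m-1$ tails alone leave, in expectation, a fraction $\Pr[z_m\text{ is private}]$ of the weight. By symmetry,
$$\mathbb E[\eta'/\eta]\le\frac{\mathbb E[\text{number of private heads}]}{m}\le\frac18+\Pr[\text{more than $w$ heads are private}].$$
If the last probability is at most $1/8$, Markov's inequality gives $\eta'\le\eta/2$ with probability at least $1/2$. So in either case, the round rejects or halves $\eta$ with probability at least $1/8$.

Only $O(\lambda)$ halvings are needed to reach $\theta$. Thus, with high probability, each phase $j$ rejects or ends with weight at most $\theta$ on the arcs from $Q_j$ to $V\setminus P$. This bound persists as $P$ grows. The last phase adds nothing, so the returned set is $Q_1\cup\dots\cup Q_{w+1}$, and the lemma follows. ∎

### A.2 Proof of Lemma 11

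Every split divides a part into two nonempty parts, which gives the first claim.

If $\mu(C)=O(\lambda/n)$, then all of $C\times C$ has measure $O(\lambda\mu(C)/n)$. Otherwise, with high probability, each round obtains at least $n\mu(C)/4$ independent uniform pairs from $C\times C$.

Before the round starts, consider the $O(b^2)$ sets
$$\{(v,z)\in C_i\times C_j: g(v,z)=y\},\qquad y\in\{0,1\}.$$
With high probability, each of them either contains a sampled pair or has measure $O(\lambda\mu(C)/n)$. In the final round, the wrong pairs form a union of such sets that contain no sampled pair. ∎

## B Formal Proofs for Section 4

### B.1 Proof of Lemma 12

For $\varphi>0$, let
$$h(\varphi)=\max_{Y\subseteq Y_0}\big(D(Y)-e(Y,V\setminus Y)-\varphi\mu(Y)\big),$$
and let $Y_\varphi$ attain the maximum. Evaluating the objective for $2\varphi$ at $Y_\varphi$ gives
$$h(\varphi)-h(2\varphi)\le\varphi\,\mu(Y_\varphi).$$

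Let $\varphi_0$ be the largest power of two that is at most $\epsilon/2$. Then $h(\varphi_0)\ge\epsilon/2$. Also $h(1/2)=0$, since $D(Y)\le\mu(Y)^2/2$. Summing over the $O(\lambda)$ powers of two in between, we find one with $\varphi\mu(Y_\varphi)=\Omega(\epsilon/\lambda)$. Let $Y=Y_\varphi$.

For $Z\subseteq Y$, comparing the objective at $Y$ and at $Y\setminus Z$ gives
$$D(Y)-D(Y\setminus Z)\ge\varphi\mu(Z)+e(Z,V\setminus Y)-e(Z,Y\setminus Z).$$
Together with (1), this is (2). ∎

### B.2 Proof of Lemma 14

**Part 1.** Every pivot other than $x$ is adjacent to an earlier pivot, and $P$ is the union of the neighborhoods of the pivots. So $P$ lies in one component.

Suppose that $\mathrm{Close}$ rejects. A path from Lemma 9 is an induced path on $w+1\ge4$ vertices. It is prime, so the modular-width exceeds $w$.

For a fan, let $U$ be the list of all pivots together with $v_1,\dots,v_{w+1}$. It spans a connected graph, and $v_i$ is the only neighbor of $z_i$ in $U$. Consider the graph spanned by $U$ and the $z_i$. If its modular-width is at most $w$, then by Lemma 5 some proper module $M$ contains two of the $z_i$, say $z_1$ and $z_2$.

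Both $v_1$ and $v_2$ distinguish $z_1$ from $z_2$, so they lie in $M$. A node of $U\setminus M$ is not adjacent to $z_1$, and hence has no neighbor in $M$. By connectivity, $U\subseteq M$. Every $z_i$ has both a neighbor and a non-neighbor in $U$, so it also lies in $M$. Thus $M$ is not proper, a contradiction.

**Part 2.** Let $Y$ be the core from Lemma 12, and let $k=O(\lambda)$ be the number of scales. By (3), every vertex of $Y$ has degree in $[\varphi/2,\sigma]$.

With probability at least $\mu(Y)/k$, up to a constant factor, we have $x\in Y$ and $s_0/2<\deg(x)\le s_0$. Condition on this. For the analysis, continue step 3 through all scales, assume that it does not reject, and let $P_s$ be the set obtained at scale $s$. We will find a scale $s$ for which $P_s$ has the required properties. The independent choice of $s_1$ equals it with probability at least $1/k$.

*Size and cost.* A trial at scale $s=1/n$ returns a given drawn tail $v$ with probability $n\deg(v)(1-\deg(v))^{n-1}$. So with high probability, all pivots chosen at scale $s$ have degree $O(\lambda s)$. Summing over the scales up to $s$ gives
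$$\mu(P_s)=O(\lambda^2s).\tag{5}$$
The same bound holds throughout the work at scale $s$. A trial therefore uses $O(\lambda^2)$ samples in expectation, and at most $1+2/\varphi$. By a Chernoff bound, with high probability the whole run uses $\widetilde O(1/\varphi)$ samples.

*Boundary.* Let $\Lambda_s$ be the set of vertices of degree at most $s$. An edge with its tail in $\Lambda_s$ has weight at least $1/(3sN^2)$. By Lemma 9, for a suitable constant in $\theta$, with high probability every scale satisfies
$$e(P_s\cap\Lambda_s,\,V\setminus P_s)\le\eta s,\qquad\text{where }\eta=\frac{\varphi}{600k}.\tag{6}$$

*Choosing the scale.* Call a scale $s$ *full* if $\mu(P_s\cap Y)\ge s/12$. The scale $s_0$ is full, because $\deg_Y(x)>s_0/6$ by (3). Let $s$ be the largest full scale, and put
$$Z=P_s\cap Y\cap\Lambda_s,\qquad T=(P_s\cap Y)\setminus\Lambda_s .$$

For a scale $s'>s$, let $T_{s'}$ consist of the vertices of $T$ with degree in $(s'/2,s']$. Each of them has $\deg_Y>s'/6$ by (3). Since $s'$ is not full, each has neighbors of measure at least $s'/12$ outside $P_{s'}$. As $T_{s'}\subseteq P_{s'}\cap\Lambda_{s'}$, inequality (6) gives $\mu(T_{s'})\le12\eta$. These sets cover $T$, so $\mu(T)\le\varphi/50$.

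Since $\varphi\le2s$, it follows that $\mu(Z)\ge s/12-s/25\ge s/24$. Using (6) again,
$$e(Z,Y\setminus Z)\le\eta s+\mu(Z)\mu(T)\le\left(24\eta+\frac{\varphi}{50}\right)\mu(Z)\le\frac{\varphi\,\mu(Z)}{4}.$$
Now (2) gives
$$D(P_s)\ge D(Z)\ge\frac{\varphi\,\mu(Z)}{2}\ge\frac{\varphi s}{48}.$$
Together with (5) and $s<2\sigma$, this proves the lemma. ∎

## C Formal Proofs for Section 5

### C.1 Proof of Lemma 17

**Inputs in $\Pi$ are not rejected.** Fix levels and blocks as in Lemma 15. No arc leads to a higher level. The vertex $a$ in step 1(b) lies on a directed cycle through $x$, so it is in the level of $x$.

Consider a call to $\mathrm{Close}$ for $\to$. Its starting set $S$ is a union of sets $\mathrm{Below}(a)$, for one or two *anchors* $a$ in the level of $x$. So $S$ is a union of blocks, none of them higher than $x$.

A pivot's own block is already in $P$, and the pivot has arcs to all or none of any other block. Hence $P$ and the sets $Q_j$ remain unions of blocks no higher than $x$. We also have:

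$(*)$ *If $u\in S$, $z\notin S$, and $z$ is in a lower level than $u$, then $u\to z$.*

Indeed, $z$ is lower than every anchor and lies in no anchor's set $\mathrm{Below}$. By Lemma 15, it has the same label as every anchor. The label of $u$ differs from that of some anchor, so Lemma 15 gives $u\to z$.

Suppose that the call finds a path. By $(*)$, the vertex $u_{w+1}$ is not lower than $u_1$, so the whole path lies in one level. Its $w+1$ vertices lie in different sets $Q_j$, and hence in different blocks. This is impossible.

Suppose that it finds a fan. The blocks of the $z_i$ are disjoint from $P$, and the $v_k$ distinguish the $z_i$ from one another. So these blocks are distinct. There are $w+1$ of them, so some $z_k$ is lower than some $z_i$.

Let $u\in S$ be the start of a chain ending at $v_i$. Then $u$ is at least as high as $z_i$, so $u\to z_k$ by $(*)$. But $u$ is either a pivot or $v_i$, and neither has an arc to $z_k$. This is again impossible.

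The conclusions of Lemma 15 are unchanged if we reverse both the arcs and the order of the levels. So the calls that compute $B$ do not reject either, and $B$ is a union of blocks no lower than $x$.

After step 1(b), we have $x\in F$ if and only if $x\in B$. For instance, if $B$ is recomputed, then $x\in\mathrm{Above}(a)\subseteq B$. Thus $I$ and $J$ both avoid the block of $x$.

If step 3 rejected, then $w+1$ of the $T_i$ would be of the same kind, say of kind $I$. Each of the corresponding $x_i$ would be no higher than the others, and in a different block. This would put $w+1$ blocks in one level.

Finally, $C=F\cap B$ is a union of fewer than $w$ blocks, all in the level of $x$. In cross mode, a part is split only by a vertex outside it, so the parts remain unions of blocks. By Lemma 11, $\mathrm{Refine}$ does not reject. The representatives and $p$ span a graph in $\Pi$, so step 4 does not reject either.

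**General inputs.** The bounds on samples and pivots follow from Lemma 9. With high probability, all the estimates are accurate.

The partition computed for $x_i$ is independent of $x_k$ for $k\ne i$. The probability that $T_i$ has relative measure at least $1-3c$ and yet misses $x_k$ is therefore at most $3c$. Summing over all pairs $(i,k)$ shows that an attempt restarts with probability at most $1/2$, apart from estimation errors. So with high probability, some attempt rejects or reaches step 4. In the latter case, claim 2 holds.

Every vertex whose label differs from that of $x$ lies in $\mathrm{Below}(x)\cup\mathrm{Above}(x)\subseteq F\cup B$. So $M$ has a single label. The parts of $C$ refine the partition by label, which proves claim 1.

Order the four sets as $I,C,M,J$. Every arc from an earlier set to a later one either leaves $F$ or enters $B$. By Lemma 9, these arcs have measure $O(\theta)$. Applying (4) three times gives
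$$D_p(A)\le D_p(I)+D_p(C)+D(M)+D_p(J)+O(\theta).$$

It remains to bound $D_p(C)$. In the graph spanned by $p$ and the representatives, substitute an optimal repair of $C_i$ for each $r_i$. Then add the parts without representatives one at a time, using (4). The only pairs changed between different parts are wrong pairs. By Lemma 11,
$$D_p(C)\le\sum_iD(C_i)+O(\theta),$$
which proves claim 3. ∎

### C.2 Proof of Lemma 19

Lemma 17 shows that inputs in $\Pi$ are not rejected. With high probability, all the estimates are accurate and every call to $\mathrm{Split}$ satisfies that lemma. Small cells then have measure at most $2\beta$, and big cells have measure at least $\beta$.

Each pinned cell other than the initial one is smaller than its parent by a factor of at least $1-c$. So a big cell and its ancestors include at most $r=O(\lambda)$ pinned cells. It follows that step 4 leaves no big pinned cell, which proves claim 2.

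Each round splits at most $1/\beta$ cells, so there are $O(\lambda/\beta^2)$ splits in total. Each has error $O(\theta)$, and pinning a free cell cannot decrease its distance. For a suitable constant in $\theta$, this proves claim 1. It also gives the bound on the samples. Locating a vertex takes $O(\lambda)$ queries in each of $O(\lambda/\beta)$ rounds.

For claim 3, write
$$d_A(v,v')=\mu\big((\Gamma(v)\mathbin{\triangle}\Gamma(v'))\cap A\big).$$
Call $(v,v')$ *bad* if both vertices end in the same big cell $A$ and $d_A(v,v')>\beta$.

Fix a pair. Suppose that at the start of some round it lies in a free big cell $A'$ with $d_{A'}(v,v')>\beta$. With probability at least $\beta$, the random pin gives $v$ and $v'$ different labels. When this happens, they are either separated or placed in the same pinned cell.

For a bad pair, there are at least $R-r$ such rounds, and the labels differ in at most $r$ of them. Choosing a large enough constant in $R$ makes this event have probability at most $\epsilon_0^{C}$, for any desired $C$. By Markov's inequality, with high probability the bad pairs have measure at most $\epsilon_0^3$.

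In each big cell $A$, choose the vertex $v_0$ with the fewest bad partners, and let $X_A$ be the set of those partners. Averaging gives
$$\sum_A\mu(X_A)\le\epsilon_0^3/\beta\le\epsilon_0^2 .$$

Let $A_1=A\cap\Gamma(v_0)$ and $A_0=A\setminus A_1$. Take $u\in A_1$ and $u'\in A_0$. If they are adjacent, then $u'$ distinguishes $u$ from $v_0$. If not, then $u$ distinguishes $u'$ from $v_0$. Hence
$$\mu(A_1)\mu(A_0)\le\frac1N\sum_{u\in A}d_A(u,v_0)\le\big(\beta+\mu(X_A)\big)\mu(A).$$

The larger of $A_0$ and $A_1$ has measure at least $\mu(A)/2$, so the smaller has measure at most $3\beta$. Every $v\in A\setminus X_A$ satisfies $d_A(v,v_0)\le\beta$. Therefore $A$ is sparse if $A_1$ is the smaller set, and co-sparse otherwise. ∎

## D Proof of Proposition 3

Let $n=\lfloor1/(16t^2\epsilon)\rfloor$, and let $N$ be large. Give each vertex an independent uniform triple $(i,j,b)\in[n]\times\mathbb Z_t\times\mathbb Z_2$, and call $i$ its *group*.

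For each group, choose uniform bits $y_{i,j}$ subject to $\sum_jy_{i,j}=\tau$ in $\mathbb Z_2$. Join $(i,j,b)$ to $(i,j+1,b')$ when $b+b'=y_{i,j}$. Call the resulting distribution $\mathcal G_\tau$.

Under $\mathcal G_0$, each group consists of two blow-ups of $C_t$. Under $\mathcal G_1$, each group is a blow-up of $C_{2t}$, and with probability $1-o(1)$ all of its parts have size at least $N/(4tn)$.

A repair must change a pair in every transversal of these $2t$ parts. By averaging, this takes at least $(N/(4tn))^2$ changes per group. So a graph from $\mathcal G_1$ is $\epsilon$-far from $\Pi$ with probability $1-o(1)$.

A fixed pair is an edge with probability at most $1/n$. Distinguishing $\mathcal G_1$ from the edgeless graph therefore takes $\Omega(n)$ queries, even adaptively.

Now fix a graph of $q$ non-adaptive queries, and condition on the coordinates $(i,j)$ of all vertices. Call a queried pair *relevant* if its ends lie in the same group and have consecutive values of $j$. All other queries return $0$.

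Suppose that no cycle of queries of length at least $t$ lies in a single group. Then no cycle of relevant pairs winds around $\mathbb Z_t$. So we can lift the values $j(v)$ to integers $\tilde\jmath(v)$ that differ by exactly $1$ on each relevant pair.

Flip every bit $y_{i,t-1}$, and add $\lfloor\tilde\jmath(v)/t\rfloor$ to the bit $b$ of every vertex $v$. This is a measure-preserving bijection between $\mathcal G_0$ and $\mathcal G_1$ that leaves all the answers unchanged.

The eigenvalues of the query graph have squares summing to $2q$, so it has at most $(2q)^{k/2}$ cycles of length $k$. Each lies in a single group with probability $n^{1-k}$. The statistical distance between the two answer distributions is therefore at most
$$\sum_{k\ge t}n\left(\frac{\sqrt{2q}}{n}\right)^k .$$
This is below $1/4$ unless $q=\Omega(n^{2-2/t})$. ∎
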